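\documentclass{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Ls}{\mathrm{L}}
\newcommand{\Ws}{\mathrm{W}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\LC}{L_{\mathrm{C}}}
\newcommand{\LU}{L_{\mathrm{USH}}}
\newcommand{\e}{\mathrm{e}}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\theoremstyle{remark}
\newtheorem{rk}[defi]{Remark}

\title[Sticky particle approximation with arbitrary BV data]{Optimal convergence rate of the multitype sticky particle approximation of diagonal hyperbolic systems with arbitrary BV initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

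\begin{abstract}
Jourdain and Reygner [arXiv:1507.01085] showed that the multitype sticky particle dynamics approximates one-dimensional diagonal hyperbolic systems with an $\Ls^1$ error of order $(1+t)/n$, provided that the data are monotonic and the ranges of the characteristic fields are disjoint. We obtain this rate, with signed particles, for data of arbitrary finite variation and without monotonicity. The system only has to be strictly hyperbolic and to satisfy an ordering condition on its shock speeds, which is necessary for the dynamics to exist. The proof also gives the well-posedness of these nonconservative systems for large BV data, and their stability with respect to the characteristic fields. We find the sharp growth rate of the error for large times. For monotonic data, we extend the estimate to Wasserstein distances of all orders.
\end{abstract}
\maketitle

\section{Introduction}

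Sticky particles were turned into an approximation method for scalar conservation laws with monotonic data by Brenier and Grenier~\cite{BG}. Jourdain and Reygner~\cite{JR1} extended the method to diagonal systems of $d$ equations through the multitype sticky particle dynamics (MSPD). They then proved in~\cite[Theorem~4.4]{JR2} that, with $n$ particles per type, the $\Ls^1$ error at time $t$ is at most
\begin{equation}\label{eq:old}
\mathcal{L}_1\Big(\text{initial error}+\frac{tdL}{n}\Big).
\end{equation}
Here $L$ is the Lipschitz constant of the characteristic fields and $\mathcal{L}_1$ is the stability constant of~\cite{JR1}. This result requires each coordinate of the initial datum to be monotonic, and the ranges of the fields to be separated from each other.

The main result of this article, Theorem~\ref{theo:rate}, removes the first hypothesis and reduces the second one to a condition without which the dynamics does not exist. For data with total variation $V$ and particles of mass at most $h$, the error is at most
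\[
K_V\,(\text{initial error})+\frac{LVh}{4}\big(K_V\,(t\wedge T)+(t-T)_+\big),
\]
where $K_V$ is explicit and $T<+\infty$ is the time after which the types of particles have separated. The slope $LVh/4$ cannot be lowered. In the setting of~\eqref{eq:old} it equals $dL/(4n)$. The solution to be approximated has to be constructed as well, and this is the content of Theorem~\ref{theo:wp}. Theorem~\ref{theo:Wp} gives the rate in all Wasserstein distances for monotonic data.

For $d=1$, signed sticky particles were introduced by Jourdain~\cite{Jou}. The version used here is then Dafermos' polygonal method~\cite{Daf}, whose first-order accuracy is due to Lucier~\cite{Luc}. For systems, Bianchini and Bressan~\cite{BB} treat data of small variation. Large data are covered by Baiti and Bressan~\cite{BaB} and Bianchini~\cite{Bia} for conservation laws of Temple class, and by~\cite{EHM,JR1} for diagonal systems with monotonic data. For general BV data, existence in a different sense, that of discontinuous viscosity solutions of Hamilton--Jacobi equations, is studied in~\cite{AEJ}. We are not aware of an earlier Lipschitz stability or error estimate for large nonmonotonic data and general diagonal systems, which need not have a conservative form when $d\geq3$.

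Tracking fronts on a grid of Riemann invariants and differentiating their positions along a path of data are techniques of~\cite{BaB,Bia}. The passage from stability to error bounds is Bressan's~\cite{Bre}. The new ingredient is Proposition~\ref{prop:shift}. When particles annihilate, the displacement of a large cluster may be transferred to a small one, so that displacements are not uniformly bounded. We split them into a bounded part, estimated in the spirit of~\cite{JR1}, and an excess which can only be fed by annihilations.

Section~\ref{s:ci} deals with the initial error, Section~\ref{s:stab} with stability, and Section~\ref{s:rate} with the rates and their optimality. The rest of this introduction describes the equations and the particles.

\subsection{Diagonal hyperbolic systems}

\subsubsection{Assumptions} We study the Cauchy problem
\begin{equation}\label{eq:syst}
\partial_tu^\gamma+\lambda^\gamma(\bu)\partial_xu^\gamma=0,\quad\gamma\in\{1,\dots,d\},\qquad\bu(0,\cdot)=\bu_0\in\BV.
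\end{equation}
Here $\BV$ is the set of right-continuous functions $\R\to[0,1]^d$ such that $\TV(\bu):=\sum_\gamma\TV(u^\gamma)$ is finite. We write $|\bu|=\sum_\gamma|u^\gamma|$, and $\|\cdot\|_1$ for the corresponding norm of $\Ls^1(\R)^d$. Let $\bu[\gamma,w]$ be the vector $\bu$ with its $\gamma$-th coordinate replaced by $w$. Let $s^\gamma(\bu,w)$ be the mean value of $\lambda^\gamma$ on the segment from $\bu$ to $\bu[\gamma,w]$. Unless otherwise stated, we assume the following.
\begin{enumerate}[leftmargin=3.5em]
\item[(LC)] For all $\gamma,\bu,\bv$, $|\lambda^\gamma(\bu)-\lambda^\gamma(\bv)|\leq L|\bu-\bv|$.
\item[(SH)] There is $c>0$ such that $\lambda^\gamma(\bu)-\lambda^{\gamma+1}(\bu)\geq c$ for all $\gamma<d$ and all $\bu$.
\item[(R)] For all $\alpha<\beta$ and all $\bu,w,w'$, $s^\alpha(\bu,w)\geq s^\beta(\bu,w')$.
\end{enumerate}
We put $\LC=\max_\gamma\sup|\lambda^\gamma|$. Both (SH) and (R) follow from the hypothesis of~\cite{JR1,JR2}:
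\begin{enumerate}[leftmargin=3.5em]
\item[(USH)] There is $\LU>0$ such that $\inf\lambda^\gamma-\sup\lambda^{\gamma+1}\geq\LU$ for all $\gamma<d$.
\end{enumerate}
The converse fails, for instance for $\lambda^\gamma(\bu)=u^1+\dots+u^d-\gamma$. If no $\lambda^\gamma$ depends on its own variable $u^\gamma$, then (R) follows from (SH).

\subsubsection{Riemann problems} Let $f$ be Lipschitz continuous, and let $I$ be the interval with endpoints $w_-\neq w_+$. Denote by $v[f]$ the derivative of the convex hull of $f$ on $I$ if $w_-<w_+$, and of its concave hull otherwise. The unique entropy solution to $\partial_tw+\partial_xf(w)=0$ with Riemann datum $(w_-,w_+)$ is monotonic in $x$, and its level $r\in I$ travels at velocity $v[f](r)$, see~\cite[Chapter~2]{HR}. We shall use the classical bounds
\begin{equation}\label{eq:hull}
\|v[f]-v[g]\|_{\Ls^p(I)}\leq\|f'-g'\|_{\Ls^p(I)},\qquad p\in\{1,\infty\}.
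\end{equation}
Indeed, for $w_-<w_+$ one has $v[f](r)=\sup_{a\leq r}\inf_{b>r}(f(b)-f(a))/(b-a)$ almost everywhere, with $a,b\in I$. Hence $f'\mapsto v[f]$ preserves order and commutes with the addition of constants, which gives $p=\infty$. It also preserves integrals, so that comparison with $f'\vee g'$ gives $p=1$. For $w_->w_+$, replace $f$ with $-f$.

Given $\bu_-,\bu_+\in[0,1]^d$, let $f^\gamma$ be a primitive of
\begin{equation}\label{eq:flux}
r\mapsto\lambda^\gamma(u_-^1,\dots,u_-^{\gamma-1},r,u_+^{\gamma+1},\dots,u_+^d).
\end{equation}
We denote by $\mathbf{U}(x/t;\bu_-,\bu_+)$ the function whose $\gamma$-th coordinate solves the scalar Riemann problem with flux $f^\gamma$ and datum $(u^\gamma_-,u^\gamma_+)$. Assumption (R) makes these $d$ waves appear in the order $d,\dots,1$ from left to right.

\subsubsection{Viscosity solutions} The following notion is that of Bianchini and Bressan~\cite{BB}, written for~\eqref{eq:syst}.

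\begin{defi}\label{def:visc}
A map $t\mapsto\bu(t)\in\BV$ is a viscosity solution if it is Lipschitz continuous for $\|\cdot\|_1$, has bounded $\TV(\bu(t))$, and there exist $C\geq0$ and $r_0\geq\LC$ such that, for all $t\geq0$, $r>0$ and $a<x<b$,
\begin{gather}
\lim_{\delta\downarrow0}\frac1\delta\int_{-r\delta}^{r\delta}\big|\bu(t+\delta,x+y)-\mathbf{U}(y/\delta;\bu(t,x^-),\bu(t,x))\big|\dd y=0,\label{eq:V1}\\
\limsup_{\delta\downarrow0}\frac1\delta\sum_\gamma\int_{a+r_0\delta}^{b-r_0\delta}\big|u^\gamma(t+\delta,y)-u^\gamma\big(t,y-\delta\lambda^\gamma(\bu(t,x))\big)\big|\dd y\leq C\,\TV(\bu(t);(a,b))^2.\label{eq:V2}
\end{gather}
\end{defi}

Our constants are expressed in terms of
\[
K(z):=\exp(4z\e^{2z}),\qquad K_V:=K\big(L(2V+d)/c\big).
\]
For $d=1$ we take $c=+\infty$, so that $K_V=1$.

\begin{theo}\label{theo:wp}
For every $\bu_0\in\BV$, the problem~\eqref{eq:syst} has a unique viscosity solution $S_t\bu_0$. The maps $S_t$ form a semigroup and do not increase $\TV$. If $\TV(\bu_0),\TV(\bv_0)\leq V$, then for $-\infty\leq a<b\leq+\infty$,
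\begin{equation}\label{eq:stab}
\|S_t\bu_0-S_t\bv_0\|_{\Ls^1(a+\LC t,\,b-\LC t)}\leq K_V\|\bu_0-\bv_0\|_{\Ls^1(a,b)}.
\end{equation}
\end{theo}

It is observed in~\cite{JR2} that stability with respect to the characteristic fields was missing, even for monotonic data. The next result provides it. It is the analogue of the estimate of Bianchini and Colombo~\cite{BC} for conservation laws, and is proved in the appendix.

\begin{prop}\label{prop:fields}
Let $\tilde\lambda^1,\dots,\tilde\lambda^d$ satisfy (LC), (SH) and (R), possibly with other constants, and let $\tilde S$ be their semigroup. If $\TV(\bu_0)\leq V$, then
\[
\|S_t\bu_0-\tilde S_t\bu_0\|_1\leq K_V\,tV\max_\gamma\sup|\lambda^\gamma-\tilde\lambda^\gamma|.
\]
\end{prop}

\subsection{The signed MSPD}

\subsubsection{Clusters} A \emph{grid} is a finite set $G\subset[0,1]$ containing $0$ and $1$. Its \emph{cells} are the intervals between consecutive points, and its \emph{mesh} $h$ is their largest length. We write $f_G$ for the piecewise affine interpolation of $f$ on $G$. A \emph{$G$-step function} has finitely many jumps and takes its values in $G^d$.

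A \emph{cluster of type $\gamma$} is a pair of distinct states $\bu_-$ and $\bu_+=\bu_-[\gamma,w]$ in $G^d$ such that
\begin{equation}\label{eq:adm}
s^\gamma(\bu_-,r)\geq s^\gamma(\bu_-,w)\quad\text{for all $r\in G$ strictly between $u^\gamma_-$ and $w$.}
\end{equation}
Its \emph{velocity} is $s=s^\gamma(\bu_-,w)$ and its \emph{mass} is $\sigma=|w-u^\gamma_-|$. It consists of one particle for each cell between $u^\gamma_-$ and $w$, carrying the sign of $w-u_-^\gamma$. Condition~\eqref{eq:adm} is Oleinik's condition for $f^\gamma_G$: this function lies above its chord for a positive cluster, and below it for a negative one. Equivalently, $s^\gamma(\bu_+,r)\leq s$ for the same values of $r$.

A \emph{chain} is a finite list of clusters in which the right state of each one is the left state of the next. Let $c_G$ be the smallest value of $s_1-s_2$ over the chains of two clusters with velocities $s_1,s_2$ and types $\alpha<\beta$, in this order. If $\bu$ is their common state, the two forms of~\eqref{eq:adm}, applied to the cells adjacent to $\bu$, give $s_1\geq\lambda^\alpha(\bu)-Lh/2$ and $s_2\leq\lambda^\beta(\bu)+Lh/2$. Therefore
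\begin{equation}\label{eq:cG}
c_G\geq c-Lh.
\end{equation}
We call $G$ \emph{admissible} if $c_G>0$. This holds when $Lh<c$, and for all grids under (USH).

The \emph{fan} from $\bu_-$ to $\bu_+$ is the chain formed by the jumps of the scalar Riemann solutions with fluxes $f^d_G,\dots,f^1_G$, where $f^\gamma$ is given by~\eqref{eq:flux}. By (R), its velocities are nondecreasing.

\subsubsection{Dynamics} Let $G$ be admissible and let $\bw_0$ be a $G$-step function. Each jump of $\bw_0$ is replaced with its fan, and each cluster travels at its velocity. When two consecutive clusters have the same position and the left one is strictly faster, they \emph{collide}: they are replaced with the fan joining their outer states. If several pairs qualify, the leftmost is treated first, and the rule is repeated. The step function obtained at time $t$ is denoted by $S^G_t\bw_0$.

At a collision within one type, particles of equal signs stick together, and opposite particles attached to the same cell annihilate. A collision between different types is called a \emph{crossing}. By (R), the lower type then comes from the left. For $G=\{k/n:0\leq k\leq n\}$ and cumulative distribution functions (CDFs) as data, this is the MSPD of~\cite{JR1,JR2}. Indeed, the cell averages of~\eqref{eq:flux} are the particle velocities of the MSPD, and the convex hull gives its clusters~\cite{BG}.

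\section{Discretisation error of initial conditions}\label{s:ci}

Rounding to the nearest grid point may increase the variation, so the thresholds must be chosen according to the datum.

\begin{lem}\label{lem:discr}
For all $\bu_0\in\BV$ and all grids $G$, there is a $G$-step function $\bw_0$ such that, for every $\gamma$, $\TV(w_0^\gamma)\leq\TV(u_0^\gamma)$ and $|w_0^\gamma-u_0^\gamma|\leq h$ almost everywhere, with $w_0^\gamma=u_0^\gamma$ almost everywhere on $\{u^\gamma_0\in G\}$.
\end{lem}
\begin{proof}
Write $u=u_0^\gamma$ and $G=\{g_0<\dots<g_m\}$. The coarea formula reads $\TV(u)=\int_0^1\TV(\mathbf{1}_{\{u>r\}})\dd r$, with the essential variation in the integral. Choose $r_k\in(g_{k-1},g_k)$ at which the integrand does not exceed its mean on this cell. Then $\sum_k(g_k-g_{k-1})\mathbf{1}_{\{u>r_k\}}$ agrees almost everywhere with a step function having the stated properties.
\end{proof}

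If $\bu_0$ is constant on $(-\infty,a)$ and on $(b,+\infty)$, with values in $G^d$ there, we obtain
\begin{equation}\label{eq:init}
\|\bu_0-\bw_0\|_1\leq d(b-a)h.
\end{equation}
For large $n$, one can include these values in a grid whose cells have lengths in $[1/(2n),1/n]$. Then $h\leq1/n$ and there are at most $2n\TV(\bu_0)$ particles.

\section{Stability of the signed MSPD}\label{s:stab}

Throughout this section $G$ is admissible and $\vartheta:=L/c_G$.

\subsection{Dependence on the initial positions}

By a \emph{run} we mean a chain of clusters with nondecreasing positions, each moving at its velocity, and modified finitely many times by replacing consecutive clusters located at one point with another chain having the same outer states. A run defines a step function at each time.

\begin{lem}\label{lem:run}
\begin{enumerate}[label=(\roman*)]
\item In a chain with nondecreasing velocities, the types are nonincreasing. If the chain is issued from a single point, the $\gamma$-th coordinate of its step function is the scalar Riemann solution with flux $f_G^\gamma$, where~\eqref{eq:flux} is taken at the outer states.
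\item If the step functions of two runs agree on $(a,b)$ at time $0$, they agree on $(a+\LC t,b-\LC t)$ at time $t$.
\item The signed MSPD is a run. Its number of collisions is bounded in terms of its initial number of particles.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The order of the types follows from $c_G>0$. The clusters of type $\gamma$ therefore see the other coordinates frozen as in~\eqref{eq:flux}. By~\eqref{eq:adm}, the $\gamma$-th coordinate is an entropy solution for the flux $f^\gamma_G$, and scalar uniqueness applies.

(ii) Step functions of runs are continuous in time for $\|\cdot\|_1$, so it suffices to propagate the property beyond a given time $t_0$. Just after $t_0$ there is no replacement, and the clusters issued from any one point have nondecreasing velocities. By (i), the step function near that point is determined by its one-sided limits at time $t_0$. Since velocities are bounded by $\LC$, the claim follows.

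(iii) Let $N$ be the number of particles. Let $P\leq N^2$ be the number of pairs of particles of different types in which the lower type comes first in the chain. Neither number increases. Crossings decrease $P$, and annihilations decrease $N$. Any other collision merges two clusters into one, so at most $N$ of them can occur in succession.
\end{proof}

In particular, $S^G$ is a semigroup. It increases neither the variation nor the range of any coordinate, and $\|S^G_t\bw_0-S^G_s\bw_0\|_1\leq\LC\TV(\bw_0)|t-s|$.

\begin{lem}\label{lem:path}
Let $\bw_0^\theta$, $\theta\in[\theta_0,\theta_1]$, be $G$-step functions with a fixed list of states and with jump points that are affine in $\theta$ and distinct for $\theta\in(\theta_0,\theta_1)$. Fix $t\geq0$. Then $\theta\mapsto S^G_t\bw_0^\theta$ is continuous for $\|\cdot\|_1$. Moreover, $[\theta_0,\theta_1]$ has a finite subdivision such that, on each open piece, the sequence of collisions and the number of those occurring by time $t$ are fixed, and the times and positions of the collisions are affine in $\theta$.
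\end{lem}
\begin{proof}
Assume that the first $j$ collisions have the stated property on some interval. The current clusters have fixed velocities and travel on lines whose intercepts are affine in $\theta$. The candidates for the next collision time are thus finitely many affine functions. Two of these either coincide or agree at one point at most. After a finite subdivision, the next colliding pair is fixed, and so is the position of the collision time relative to $t$. This induction stops by Lemma~\ref{lem:run}~(iii).

As $\theta$ tends to an endpoint $\theta_*$ of a piece, all times and positions converge. The conditions defining a run are preserved in the limit, so we obtain a run started from $\bw_0^{\theta_*}$. By Lemma~\ref{lem:run}~(ii), its step function at time $t$ is $S^G_t\bw_0^{\theta_*}$.
\end{proof}

On an open piece, each cluster $k$ travels on a line $x=y_k(\theta)+s_kt$. We call $\xi_k:=y_k'$ its \emph{shift} and $m_k:=\sigma_k|\xi_k|$ its \emph{weight}. If $\tau$ and $\eta$ are the derivatives of the time and the position of a collision, then
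\begin{equation}\label{eq:xi}
\xi_k=\eta-s_k\tau\quad\text{for all incoming and outgoing clusters $k$.}
\end{equation}

\subsection{Evolution of the shifts}

We label the incoming clusters of a collision by $1$ and $2$.

\begin{lem}\label{lem:coll}
\begin{enumerate}[label=(\roman*)]
\item At a crossing, if $\{i,i'\}=\{1,2\}$, the outgoing clusters $k$ of the type of $i$ have total mass $\sigma_i$ and satisfy
\[
|\xi_k|\leq(1+\vartheta\sigma_{i'})|\xi_i|+\vartheta m_{i'}.
\]
\item At a collision within one type, let $\kappa\geq0$ be the mass lost. For all $\rho\geq0$,
\[
\sum_{k\text{ outgoing}}\sigma_k(|\xi_k|-\rho)_+\leq\sum_{i=1,2}\sigma_i(|\xi_i|-\rho)_++\rho\kappa.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) By~\eqref{eq:xi}, $c_G|\tau|\leq|\xi_1-\xi_2|$. The crossing changes one frozen coordinate of the flux of $i$ by $\sigma_{i'}$. By~\eqref{eq:adm}, the hull of the incoming flux has constant slope $s_i$. Hence~\eqref{eq:hull} gives $|s_k-s_i|\leq L\sigma_{i'}$, and
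\[
|\xi_k-\xi_i|=|\tau||s_k-s_i|\leq\vartheta\sigma_{i'}(|\xi_1|+|\xi_2|).
\]

(ii) We first show that, for all $r\in\R$,
\begin{equation}\label{eq:var}
\sum_{k\text{ outgoing}}\sigma_k|s_k-r|\leq\sum_{i=1,2}\sigma_i|s_i-r|.
\end{equation}
Let $w_0,w_1,w_2$ be the successive values of the relevant coordinate before the collision, and put $g(w)=f_G^\gamma(w)-rw$. If $w_0=w_2$ there is nothing to prove. Suppose $w_0<w_2$, the other case being symmetric. The left-hand side is the variation of the convex hull of $g$ on $[w_0,w_2]$, namely $g(w_0)+g(w_2)-2\min_{[w_0,w_2]}g$. The right-hand side is $|g(w_1)-g(w_0)|+|g(w_2)-g(w_1)|$, which is at least $g(w_0)+g(w_2)-2\min_jg(w_j)$. Every point of $[w_0,w_2]$ is covered by a positive incoming cluster, on which $g$ lies above its chord. Thus $\min_jg(w_j)\leq\min_{[w_0,w_2]}g$, and~\eqref{eq:var} follows.

By~\eqref{eq:xi} and~\eqref{eq:var}, neither of the sums $\sum\sigma|\xi\pm\rho|$ increases at the collision. When $\tau=0$, this holds because the mass does not increase. It remains to use the identity $(|\xi|-\rho)_+=\frac12|\xi+\rho|+\frac12|\xi-\rho|-\rho$.
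\end{proof}

Let $\mathcal{C}_0$ be the initial chain and $\mathcal{C}_j$ the chain after the $j$-th collision.

\begin{prop}\label{prop:shift}
Assume that $\mathcal{C}_0$ has total mass at most $V$, and put $z=\vartheta V$. For all $j$,
\begin{equation}\label{eq:shift1}
\sum_{k\in\mathcal{C}_j}\sigma_k|\xi_k|\leq K(z)\sum_{k\in\mathcal{C}_0}\sigma_k|\xi_k|.
\end{equation}
If all the particles are positive, then for all $p\in[1,\infty]$,
\begin{equation}\label{eq:shiftp}
\|\xi\|_{p,\mathcal{C}_j}\leq K_*(z)\|\xi\|_{p,\mathcal{C}_0},\qquad K_*(z):=\e^z(1+zK(z)),
\end{equation}
where $\|\cdot\|_{p,\mathcal{C}}$ is the $\Ls^p$ norm for the measure giving mass $\sigma_k$ to each $k\in\mathcal{C}$.
\end{prop}
\begin{proof}
\emph{Step 1: bookkeeping.} If the $j$-th collision is a crossing, put
\[
b_j=2\vartheta(\sigma_2m_1+\sigma_1m_2),\qquad q_j=\sigma_1\sigma_2,\qquad\kappa_j=0.
\]
Otherwise put $b_j=q_j=0$, and let $\kappa_j$ be the mass lost. By Lemma~\ref{lem:coll}, with $\rho=0$ in~(ii), the weight of each type involved grows by at most $b_j/2$. The total weight of $\mathcal{C}_j$ is therefore at most
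\[
B_j:=B_0+b_1+\dots+b_j,\qquad B_0:=\sum_{k\in\mathcal{C}_0}m_k.
\]

For $k\in\mathcal{C}_j$, consider the clusters of lower type which precede $k$ in the chain, together with those of higher type which follow it. Let $A_j(k)\leq V$ be their total mass and $N_j(k)\leq B_j$ their total weight. At the $j$-th collision, these quantities change as follows.
\begin{enumerate}[label=(\alph*)]
\item If $k$ is not involved, the collision takes place on one side of $k$. Hence $A_j(k)\leq A_{j-1}(k)$ and $N_j(k)\leq N_{j-1}(k)+b_j$.
\item If $k$ comes out of a collision within one type, $A_j(k)=A_{j-1}(i)$ and $N_j(k)=N_{j-1}(i)$ for $i=1,2$.
\item If $k$ comes out of a crossing and has the type of $i$, then $A_j(k)=A_{j-1}(i)-\sigma_{i'}$ and $N_j(k)=N_{j-1}(i)-m_{i'}$.
\end{enumerate}
Consequently the Glimm potential $\sum_{k\in\mathcal{C}_j}\sigma_kA_j(k)$, which is at most $V^2$, drops by at least $2q_j$. Thus
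\begin{equation}\label{eq:budget}
\sum_j2q_j\leq V^2,\qquad\sum_j\kappa_j\leq V.
\end{equation}

\emph{Step 2: the bounded part.} Fix $\rho_0\geq0$. We attach a threshold $\rho_k$ to each cluster by setting $\rho_k=\rho_0$ on $\mathcal{C}_0$, and
\[
\rho_k=\rho_1\vee\rho_2\ \text{ in case (b)},\qquad\rho_k=(1+\vartheta\sigma_{i'})\rho_i+\vartheta m_{i'}\ \text{ in case (c)}.
\]
We claim that, for all $k\in\mathcal{C}_j$,
\begin{equation}\label{eq:rho}
\rho_k\leq\e^{\vartheta(V-A_j(k))}\big(\rho_0+\vartheta(B_j-N_j(k))\big)\leq R_j:=\e^z(\rho_0+\vartheta B_j).
\end{equation}
This holds for $j=0$. In cases (a) and (b), neither factor of the middle term decreases. In case (c), let $X\geq1$ and $Y\geq0$ be these two factors for the cluster $i$ at step $j-1$. Then
\[
\rho_k\leq(1+\vartheta\sigma_{i'})XY+\vartheta m_{i'}\leq\e^{\vartheta\sigma_{i'}}X\,(Y+\vartheta m_{i'}),
\]
and (c) completes the induction.

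\emph{Step 3: the excess.} Put $\varepsilon_k=\sigma_k(|\xi_k|-\rho_k)_+$. By Lemma~\ref{lem:coll}, the total outgoing excess is at most $\varepsilon_1+\varepsilon_2+R_{j-1}\kappa_j$ in case (b). In case (c), the total outgoing excess of the type of $i$ is at most $(1+\vartheta\sigma_{i'})\varepsilon_i$. Define
\[
F_j:=\sum_{k\in\mathcal{C}_j}\big(\e^{\vartheta A_j(k)}-1\big)\varepsilon_k\geq0.
\]
At a collision within one type, $F_j\leq F_{j-1}+(\e^z-1)R_{j-1}\kappa_j$. At a crossing, we use
\[
(\e^{A}-1)(1+x)\leq(\e^{A+x}-1)-x,\qquad A,x\geq0,
\]
with $A=\vartheta A_j(k)$ and $x=\vartheta\sigma_{i'}$, and obtain $F_j\leq F_{j-1}-\vartheta(\sigma_2\varepsilon_1+\sigma_1\varepsilon_2)$. On the other hand, $m_i\leq\sigma_iR_{j-1}+\varepsilon_i$ gives
\[
b_j\leq4\vartheta q_jR_{j-1}+2\vartheta(\sigma_2\varepsilon_1+\sigma_1\varepsilon_2).
\]
For both kinds of collision, we conclude that
\begin{equation}\label{eq:gron}
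B_j+2F_j\leq B_{j-1}+2F_{j-1}+\big(4\vartheta q_j+2(\e^z-1)\kappa_j\big)R_{j-1}.
\end{equation}

\emph{Step 4: proof of~\eqref{eq:shift1}.} Take $\rho_0=0$. Then $R_{j-1}\leq\vartheta\e^z(B_{j-1}+2F_{j-1})$ and $B_0+2F_0\leq(2\e^z-1)B_0$. Iterating~\eqref{eq:gron} and using~\eqref{eq:budget}, we get
\[
B_j\leq(2\e^z-1)\exp\big(2z^2\e^z+2z\e^z(\e^z-1)\big)B_0\leq K(z)B_0,
\]
since $z\leq\e^z-1$ and $2\e^z-1\leq\e^{2z}\leq\exp(4z\e^z)$. Note that $B_j$ does not depend on $\rho_0$.

\emph{Step 5: proof of~\eqref{eq:shiftp}.} Now all $\kappa_j$ vanish. Let $\rho_0\geq0$ be arbitrary, and let $E_0$ be the total excess of $\mathcal{C}_0$. By Step~3, $\sum_{k\in\mathcal{C}_j}\e^{\vartheta A_j(k)}\varepsilon_k$ is nonincreasing in $j$, so the total excess of $\mathcal{C}_j$ is at most $\e^zE_0$. By Step~4, $B_j\leq K(z)(V\rho_0+E_0)$. Let $\xi_j^*$ be the decreasing rearrangement of $|\xi|$ on $\mathcal{C}_j$. For $\mu\leq V$, we deduce that
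\[
\int_0^\mu\xi_j^*\leq\mu R_j+\e^zE_0\leq K_*(z)(\mu\rho_0+E_0).
\]
The infimum of $\mu\rho_0+E_0$ over $\rho_0$ is $\int_0^\mu\xi_0^*$. Hence $\int_0^\mu\xi_j^*\leq\int_0^\mu K_*(z)\xi_0^*$ for all $\mu$. By the Hardy--Littlewood--P\'olya inequality~\cite{HLP}, the same comparison holds for all $\Ls^p$ norms.
\end{proof}

\subsection{Discrete stability estimate}

Put $K_{V,G}:=K(L(2V+d)/c_G)$.

\begin{prop}\label{prop:dstab}
If $\bu_0$ and $\bv_0$ are $G$-step functions of variation at most $V$, then~\eqref{eq:stab} holds with $S^G$ and $K_{V,G}$ in place of $S$ and $K_V$.
\end{prop}
\begin{proof}
By monotone convergence, we may take $a$ and $b$ finite. For $\theta\in[a,b]$, let $\bw_0^\theta$ equal $\bv_0$ on $(-\infty,\theta)$ and $\bu_0$ on $[\theta,+\infty)$. Its variation is at most $2V+d$. Between the jump points of $\bu_0$ and $\bv_0$, Lemma~\ref{lem:path} applies. The initial shifts are $1$ for the fan issued from $\theta$ and $0$ elsewhere, so the initial weight is $|\bu_0(\theta)-\bv_0(\theta)|$.

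On each open piece, the Lipschitz constant of $\theta\mapsto S_t^G\bw_0^\theta$ is at most the total weight at time $t$. By~\eqref{eq:shift1} and continuity,
\[
\|S_t^G\bw_0^a-S^G_t\bw_0^b\|_1\leq K_{V,G}\int_a^b|\bu_0(\theta)-\bv_0(\theta)|\dd\theta.
\]
On $(a,b)$ we have $\bw_0^a=\bu_0$ and $\bw_0^b=\bv_0$, and Lemma~\ref{lem:run}~(ii) concludes the proof.
\end{proof}

\section{Rate of convergence of the signed MSPD}\label{s:rate}

\subsection{Arbitrary data}

Let $T$ be the first time at which, in the signed MSPD started from $\bw_0$, the types are nonincreasing along the chain. It is finite by Lemma~\ref{lem:run}, because the velocities are nondecreasing after the last collision.

\begin{theo}\label{theo:rate}
Assume (LC), (SH) and (R). Let $\bu_0\in\BV$, let $G$ be an admissible grid of mesh $h$, and let $\bw_0$ be a $G$-step function, with $\TV(\bu_0),\TV(\bw_0)\leq V$. For all $t\geq0$,
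\begin{equation}\label{eq:main}
\|S_t\bu_0-S^G_t\bw_0\|_1\leq K_V\|\bu_0-\bw_0\|_1+\frac{LVh}4\big(K_V(t\wedge T)+(t-T)_+\big).
\end{equation}
Suppose that $\bu_0$ is constant on each side of $[a,b]$, with values in $G^d$ there, and that $\bw_0$ is given by Lemma~\ref{lem:discr}. Then
\begin{equation}\label{eq:main2}
\|S_t\bu_0-S^G_t\bw_0\|_1\leq K_V\Big(d(b-a)+\frac{tLV}4\Big)h.
\end{equation}
If (USH) also holds, then
\begin{equation}\label{eq:main3}
\|S_t\bu_0-S^G_t\bw_0\|_1\leq K_V\Big(d+\frac{LV}{4\LU}\Big)(b-a)h+\frac{tLVh}4.
\end{equation}
\end{theo}

Both this theorem and the construction of $S$ rest on the comparison of two grids.

\begin{prop}\label{prop:two}
Let $G\subset G'$ be admissible grids, and let $h$ be the mesh of $G$. If $\bw_0$ is a $G$-step function with $\TV(\bw_0)\leq V$, then
\[
\|S_t^{G'}\bw_0-S_t^G\bw_0\|_1\leq\frac{LVh}4\big(K_{V,G'}(t\wedge T)+(t-T)_+\big).
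\]
\end{prop}

We shall use Bressan's error formula~\cite[Theorem~2.9]{Bre} in the following form. Let $\Sigma$ be a semigroup and $D_1,D_2$ pseudo-distances with $D_1(\Sigma_r\bu,\Sigma_r\bv)\leq KD_2(\bu,\bv)$ for $r\leq t$. Assume that a curve $\bw$ and the trajectories of $\Sigma$ are uniformly Lipschitz continuous for $D_2$, and that $\liminf_{\delta\downarrow0}\delta^{-1}D_2(\bw(s+\delta),\Sigma_\delta\bw(s))\leq\omega$ for all $s$. Then
\begin{equation}\label{eq:err}
D_1\big(\Sigma_{t-t'}\bw(t'),\Sigma_t\bw(0)\big)\leq K\omega t',\qquad0\leq t'\leq t.
\end{equation}
Indeed, the left-hand side changes by at most $KD_2(\bw(s+\delta),\Sigma_\delta\bw(s))$ between $t'=s$ and $t'=s+\delta$. It is therefore Lipschitz continuous, with derivative at most $K\omega$ almost everywhere.

\begin{proof}[Proof of Proposition~\ref{prop:two}]
An $L$-Lipschitz function $g$ with mean $\bar g$ on $[0,\ell]$ satisfies
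\begin{equation}\label{eq:quarter}
\int_0^\ell|g-\bar g|\leq L\ell^2/4.
\end{equation}
To see this, replace $g$ with its nondecreasing rearrangement, which is $L$-Lipschitz by the intermediate value theorem. If $g(r)=\bar g$, the integral equals both $2\int_0^r(\bar g-g)$ and $2\int_r^\ell(g-\bar g)$. It is thus at most $L\min(r,\ell-r)^2$.

Put $\bw(s)=S_s^G\bw_0$. For fixed $s$ and small $\delta$, the functions $S^G_\delta\bw(s)$ and $S_\delta^{G'}\bw(s)$ consist of the fans issued from the jumps of $\bw(s)$. Consider one jump and one coordinate, with flux $f=f^\gamma$ and interval $I$, which is a union of cells of $G$. Its contribution to the distance is
\[
\delta\int_I|v[f_G]-v[f_{G'}]|\leq\delta\int_I|f_G'-f_{G'}'|\leq\delta\int_I|f'_G-f'|\leq\delta\frac{Lh}4|I|.
\]
We have used~\eqref{eq:hull}, Jensen's inequality on the cells of $G'$, and~\eqref{eq:quarter} on the cells of $G$. Summing, we may apply~\eqref{eq:err} to $S^{G'}$ with $\omega=LVh/4$. By Proposition~\ref{prop:dstab},
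\begin{equation}\label{eq:tprime}
\|S^{G'}_{t-t'}\bw(t')-S_t^{G'}\bw_0\|_1\leq K_{V,G'}\frac{LVh}4t',\qquad0\leq t'\leq t.
\end{equation}
Taking $t'=t$ settles the case $t\leq T$.

Let $t>T$. On either grid, the dynamics restarted from $\bw(T)$ has nonincreasing types, so no crossing occurs. Its $\gamma$-th coordinate then follows the scalar dynamics in which the other coordinates are frozen at $w_0^\beta(-\infty)$ for $\beta<\gamma$, and at $w_0^\beta(+\infty)$ for $\beta>\gamma$. For $d=1$ the constant $K_{V,G'}$ equals $1$. Applying~\eqref{eq:tprime} to each coordinate and summing, we get
\[
\|S^G_{t-T}\bw(T)-S^{G'}_{t-T}\bw(T)\|_1\leq\frac{LVh}4(t-T).
\]
We conclude by adding~\eqref{eq:tprime} with $t'=T$.
\end{proof}

\begin{proof}[Construction of $S$ and proof of Theorem~\ref{theo:rate}]
For $i=1,2$, let $G_i$ be an admissible grid of mesh $h_i$, and let $\bw_i$ be a $G_i$-step function of variation at most $V$. Apply Propositions~\ref{prop:dstab} and~\ref{prop:two} with $G'\supset G_1\cup G_2$, and let the mesh of $G'$ vanish. By~\eqref{eq:cG}, $\limsup K_{V,G'}\leq K_V$, whence
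\begin{equation}\label{eq:cauchy}
\|S_t^{G_1}\bw_1-S_t^{G_2}\bw_2\|_{\Ls^1(a+\LC t,\,b-\LC t)}\leq K_V\Big(\|\bw_1-\bw_2\|_{\Ls^1(a,b)}+\frac{tLV(h_1+h_2)}4\Big).
\end{equation}

Now take grids $G_k$ with vanishing mesh, and $G_k$-step functions $\bw_k$ of bounded variation, uniformly in $k$, converging to $\bu_0$ in $\Ls^1_{\mathrm{loc}}$. By~\eqref{eq:cauchy}, $S_t^{G_k}\bw_k$ converges in $\Ls^1_{\mathrm{loc}}$, and the limit does not depend on the sequence. We call it $S_t\bu_0$. Lemma~\ref{lem:discr} provides such a sequence with $\TV(\bw_k)\leq\TV(\bu_0)$. Therefore $S_t$ does not increase the variation, is Lipschitz continuous in time, and satisfies~\eqref{eq:stab}. It is a semigroup, because $S_s^{G_k}\bw_k$ is itself an approximating sequence for $S_s\bu_0$. The appendix shows that $S_t\bu_0$ is the unique viscosity solution.

To prove~\eqref{eq:main}, bound $\|S_t\bu_0-S_t\bw_0\|_1$ by~\eqref{eq:stab}. Then bound $\|S_t\bw_0-S^G_t\bw_0\|_1$ by letting the mesh of $G'$ vanish in Proposition~\ref{prop:two} and using Fatou's lemma. Inequality~\eqref{eq:main2} follows from~\eqref{eq:init} and $K_V\geq1$. Finally, the clusters of type $\gamma$ stay in $[a+t\inf\lambda^\gamma,b+t\sup\lambda^\gamma]$. Under (USH) this gives $T\leq(b-a)/\LU$, and~\eqref{eq:main3} follows.
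\end{proof}

\subsection{Monotonic data}

In this subsection, all coordinates are CDFs and $G_n=\{k/n:0\leq k\leq n\}$.

\begin{rk}
Assume (USH). The semigroup solution of~\cite{JR1} is a limit of the MSPD~\cite[Theorem~1.6]{JR2}, so it coincides with $S_t\bu_0$. On the grids $G_{mn}$, one may use the constant $\mathcal{L}_1$ of~\cite[Proposition~1.5]{JR2} instead of Proposition~\ref{prop:dstab}. Thus~\eqref{eq:main} also holds with $V=d$, $h=1/n$ and $\mathcal{L}_1$ in place of $K_V$. This divides the second term of~\eqref{eq:old} by $4$ and removes the factor $\mathcal{L}_1$ from its growth after time $T$. By~\cite[Proposition~4.1]{JR2}, the same bound holds for the iterated typewise scheme with step $\Delta$, up to an additional term $C\Delta$. We do not extend that scheme to signed particles.
\end{rk}

For $p\in[1,\infty]$, let $\Ws_p(\bu,\bv)$ be the $\Ls^p$ distance between the pseudo-inverses $(u^\gamma)^{-1}(r)$ and $(v^\gamma)^{-1}(r)$, seen as functions of $(\gamma,r)\in\{1,\dots,d\}\times(0,1)$.

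\begin{theo}\label{theo:Wp}
Assume (LC), (SH) and (R), and let $G_n$ be admissible. Let $\bu_0$ and $\bw_0$ be vectors of CDFs, with $\bw_0$ a $G_n$-step function. For all $p\in[1,\infty]$ and $t\geq0$,
\[
\Ws_p(S_t\bu_0,S_t^{G_n}\bw_0)\leq K_*\Big(\frac{Ld}c\Big)\Big(\Ws_p(\bu_0,\bw_0)+d^{1/p}\frac{tL}{2n}\Big).
\]
\end{theo}
\begin{proof}
Let $G'=G_{mn}$ with $m$ large. Join two vectors of $G'$-step CDFs by interpolating their particle positions linearly. After a finite subdivision, Lemma~\ref{lem:path} applies. The shifts are the derivatives of the pseudo-inverses along the path. Hence, by~\eqref{eq:shiftp}, $S_t^{G'}$ is $K_*(Ld/c_{G'})$-Lipschitz continuous for $\Ws_p$.

In the proof of Proposition~\ref{prop:two}, the case $p=\infty$ of~\eqref{eq:hull} gives $|v[f_{G_n}]-v[f_{G'}]|\leq L/(2n)$. So~\eqref{eq:err} applies with $D_1=D_2=\Ws_p$ and $\omega=d^{1/p}L/(2n)$.

We may assume that $\Ws_p(\bu_0,\bw_0)<+\infty$, so that the pseudo-inverses of $\bu_0$ are integrable. Averaging them on the cells of $G'$ defines $\bv_m$, which tends to $\bu_0$ in $\Ls^1$. By Jensen's inequality, $\Ws_p(\bv_m,\bw_0)\leq\Ws_p(\bu_0,\bw_0)$. Therefore
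\[
\Ws_p(S^{G'}_t\bv_m,S_t^{G_n}\bw_0)\leq K_*(Ld/c_{G'})\big(\Ws_p(\bu_0,\bw_0)+\omega t\big).
\]
Let $m\to\infty$, and use the lower semicontinuity of $\Ws_p$ under weak convergence.
\end{proof}

\subsection{Optimality}

We first show that, for a strictly hyperbolic system, (R) is exactly the condition under which the dynamics exists on all fine grids.

\begin{prop}
Assume (LC) and (SH), and suppose that (R) fails. For every grid of small enough mesh, there is a Riemann datum with values in $G^d$ from which no run starts.
\end{prop}
\begin{proof}
By continuity, for small $h$ we have $c_G>0$, and there are $\alpha<\beta$, $\bu\in G^d$, $w\in G\setminus\{u^\alpha\}$ and $w'\in G\setminus\{u^\beta\}$ with $s^\alpha(\bu,w)<s^\beta(\bu,w')$. Take $\bu_-=\bu[\beta,w']$ and $\bu_+=\bu[\alpha,w]$. A run from this datum would begin with chains of nondecreasing velocities. Consider the one issued from the jump. Lemma~\ref{lem:run}~(i), whose proof does not use (R), identifies its coordinates with scalar Riemann solutions. The mean velocities of the $\alpha$-th and $\beta$-th ones are $s^\alpha(\bu,w)$ and $s^\beta(\bu,w')$. Some cluster of type $\alpha$ is thus strictly slower than some cluster of type $\beta$. This contradicts the order of the types given by the same lemma.
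\end{proof}

\begin{rk}
Assumption (SH) cannot be dropped. The fields $\lambda^1(\bu)=u^2$ and $\lambda^2=0$ satisfy (LC) and (R). Let $H$ be the Heaviside function and $u_0^2=\epsilon+(1-\epsilon)H$. Take $u_0^1$ equal to $H(\cdot+\delta)$ or to $H(\cdot+2\delta)$. These data are at distance $\delta$, while for $t>2\delta/\epsilon$ their solutions, which the particles reproduce exactly, are at distance $\delta/\epsilon$. No constant $K_V$ can then satisfy~\eqref{eq:stab} or~\eqref{eq:main}.
\end{rk}

\begin{rk}
The coefficient of $t$ in~\eqref{eq:main3} is sharp. Take $\lambda^\gamma(\bu)=u^\gamma-2\gamma$, $u_0^\gamma=H$ and $G=G_n$, which gives $d$ copies of the Burgers example of~\cite[Remark~3.3]{JR2}. Each level $r$ travels at velocity $r-2\gamma$, and each particle at the average of this velocity over its cell. The error is $dt/(4n)$, so~\eqref{eq:main3} is an equality with $a=b=0$, $L=1$ and $V=d$. The $\Ws_p$ error is $(d/(p+1))^{1/p}\,t/(2n)$ for finite $p$, and $t/(2n)$ for $p=\infty$. The order in Theorem~\ref{theo:Wp} is therefore optimal too.
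\end{rk}

\begin{rk}
The constant in~\eqref{eq:stab} must grow at least exponentially with $V$. Take $d=3$, $\lambda^1=1+u^2u^3$, $\lambda^2=0$ and $\lambda^3=-1$. Place the jumps of $u_0^2$ and $u_0^3$ so that a single cluster of type $1$ sees $(u^2,u^3)$ travel $m$ times along the loop $(0,0),(0,1),(1,1),(1,0),(0,0)$. By~\eqref{eq:xi}, crossing an unshifted cluster of velocity $r$ multiplies its shift by $(s_{\mathrm{out}}-r)/(s_{\mathrm{in}}-r)$. Each loop multiplies it by $2\cdot\frac23$, so the constant is at least $(4/3)^m$ for $V=4m+1$. Our upper bound $K_V$ is doubly exponential, and we do not know the exact growth.
\end{rk}

\appendix
\section{Proofs of Theorem~\ref{theo:wp} and Proposition~\ref{prop:fields}}

\begin{proof}[End of the proof of Theorem~\ref{theo:wp}]
We check Definition~\ref{def:visc} for $\bu(t)=S_t\bu_0$. By the semigroup property, it is enough to take $t=0$. Using~\eqref{eq:hull} on grids that contain the two states, we see that $S$ solves each Riemann problem by $\mathbf{U}$. The distance in $\Ls^1(x-(r+\LC)\delta,x+(r+\LC)\delta)$ between $\bu_0$ and the Riemann datum $(\bu_0(x^-),\bu_0(x))$ centred at $x$ is $o(\delta)$. So~\eqref{eq:V1} follows from~\eqref{eq:stab}.

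For~\eqref{eq:V2}, put $W=\TV(\bu_0;(a,b))$. By~\eqref{eq:stab}, we may extend $\bu_0$ outside $(a,b)$ by its one-sided limits, so that $\TV(\bu_0)=W$. Let $\bw_0$ be given by Lemma~\ref{lem:discr}. The range of each coordinate does not grow. Hence all clusters of type $\gamma$ have velocities within $L(W+dh)$ of $\ell^\gamma:=\lambda^\gamma(\bu_0(x))$, and
\[
\sum_\gamma\|(S^G_\delta\bw_0)^\gamma-w_0^\gamma(\cdot-\delta\ell^\gamma)\|_{\Ls^1(\R)}\leq\delta L(W+dh)W.
\]
Letting $h\to0$ gives~\eqref{eq:V2} with $C=L$ and $r_0=\LC$.

Conversely, let $\bu$ be a viscosity solution with variation at most $V$. We follow the uniqueness argument of~\cite{BB,Bre}. Fix $s\geq0$, a bounded interval $J$ and $\epsilon>0$. Choose $x_0<\dots<x_m$ such that $J\subset(x_0,x_m)$ and $\bu(s)$ has variation at most $\epsilon$ on each $(x_{i-1},x_i)$. Apply~\eqref{eq:V1} near each $x_i$, and~\eqref{eq:V2} on each $(x_{i-1},x_i)$, to both $\bu(s+\delta)$ and $S_\delta\bu(s)$. This yields
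\[
\limsup_{\delta\downarrow0}\delta^{-1}\|\bu(s+\delta)-S_\delta\bu(s)\|_{\Ls^1(J)}\leq(C+L)\epsilon V.
\]
Since $\epsilon$ is arbitrary,~\eqref{eq:err} applies with $\omega=0$, $D_1=\|\cdot\|_{\Ls^1(-R,R)}$ and $D_2=\|\cdot\|_{\Ls^1(-R-\LC t,R+\LC t)}$, for every $R>0$. Hence $\bu(t)=S_t\bu(0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fields}]
Let $G$ be admissible for both systems, let $\bw_0$ be given by Lemma~\ref{lem:discr}, and put $\bw(s)=\tilde S_s^G\bw_0$. For small $\delta$, we compare the fans of the two systems at each jump of $\bw(s)$ by means of~\eqref{eq:hull}, and obtain
\[
\|\bw(s+\delta)-S^G_\delta\bw(s)\|_1\leq\delta V\max_\gamma\sup|\lambda^\gamma-\tilde\lambda^\gamma|.
\]
By~\eqref{eq:err} and Proposition~\ref{prop:dstab}, the claimed inequality holds for $S^G$, $\tilde S^G$ and $\bw_0$, with constant $K_{V,G}$. We conclude by letting $h\to0$.
\end{proof}

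\end{document}
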